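# Eigenvalues and Colorful Simplices in Flag Complexes and Hall Type Theorems

Claude

*Autonomous unpublished manuscript*

**Abstract.** The topological Hall theorem produces one colorful simplex in a colored complex from the vanishing of homology groups of induced subcomplexes. We show that the smallest eigenvalues of the corresponding Laplacians bound the *number* of colorful simplices from below. For independence complexes this gives the following

**Theorem:** Let λ be the largest Laplacian eigenvalue of a graph G, and let V₁,…,V_m be a partition of its vertices with all |V_i| > λ. Then G has at least e^{-m} ∏(|V_i| − λ) independent transversals.

We obtain similar bounds for vector representations of graphs and for systems of disjoint representatives in hypergraphs. We also show that the vector domination number Γ(G) is at most twice the supremum of the strong fractional domination numbers of the blow-ups of G, and that the factor 2 is optimal. This settles a question of Aharoni, Berger and Meshulam.

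## 1 Introduction

Let Z be a finite simplicial complex whose vertex set is partitioned into nonempty sets W₁,…,W_m. A simplex is *colorful* if it has exactly one vertex in each W_i. For I ⊂ [m] put W_I = ⋃_{i∈I} W_i, and let Z[W_I] be the induced subcomplex on W_I. The topological Hall theorem [AH, M] guarantees a colorful simplex if

$$\tilde H^{|I|-2}(Z[W_I];\mathbb R)=0\qquad\text{for all }\emptyset\ne I\subset[m].$$

Homology gives no control over the number of such simplices. Two large complete graphs joined by one edge satisfy the condition for m = 2 and have a single colorful edge.

Let μ_k(X) be the smallest eigenvalue of the reduced k-dimensional Laplacian of a complex X (see Section 2). By Hodge theory, the condition above says that the numbers μ_{|I|−2}(Z[W_I]) are positive. Aharoni, Berger and Meshulam [ABM] gave lower bounds on these numbers for flag complexes, but their Hall type theorems use only positivity. Our main result turns the size of the eigenvalues into a count.

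**Theorem 1.1.** *Let c₁,…,c_m and g₁,…,g_m be positive reals such that*

$$\mu_{|I|-2}(Z[W_I])\ \ge\ c_{|I|}\sum_{i\in I}g_i\qquad\text{for all }\emptyset\neq I\subset[m].\tag{1}$$

*Then the number of colorful simplices of Z is at least*

$$\frac{m!}{m^m}\prod_{k=1}^m c_k\prod_{i=1}^m g_i .$$

**Remarks:**

1. Take g_i = 1, and let ν_k be the minimum of μ_{k−2}(Z[W_I]) over |I| = k. If all ν_k are positive, there are at least ν₁⋯ν_m/m^m colorful simplices. In particular, Theorem 1.1 contains the topological Hall theorem with real coefficients.

2. A full simplex satisfies (1) with equality for c_k = 1 and g_i = |W_i|, and it has ∏g_i colorful simplices. Hence the factor m!/m^m > e^{-m} cannot be replaced by anything larger than 1.

3. Theorem 1.1 is a higher dimensional Cheeger inequality. If Z has n vertices and a complete (m−2)-skeleton, it gives at least (m!/m^m)·(μ_{m−2}(Z)/n)·∏|W_i| colorful simplices. This is the inequality of Parzanchevski, Rosenthal and Tessler [PRT], weakened by the factor m!/m^m. Theorem 1.1 makes no assumption on the skeleton. For other results on incomplete skeleta see [GS, P].

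We next turn to graphs. Let G = (V,E) have n vertices, and let λ₁(G) ≤ … ≤ λ_n(G) be the eigenvalues of its Laplacian L_G. An *independent transversal* of a partition V₁,…,V_m of V into nonempty parts is an independent set with one vertex in each part. Denote the number of these by N.

**Theorem 1.2.** *Let λ ≥ λ_n(G), and suppose that |V_i| > (m−1)λ/m for all i. Then*

$$N\ \ge\ \frac{m!}{m^m}\prod_{i=1}^m\Big(|V_i|-\frac{m-1}{m}\,\lambda\Big).\tag{2}$$

*If all parts have the same size t, then*

$$N\ \ge\ \frac1{m^m}\prod_{k=1}^m\big(kt-(k-1)\lambda\big).\tag{3}$$

**Remarks:**

1. Suppose m divides λ. Split m−1 disjoint cliques of order λ evenly among the parts, and add δ ≥ 0 isolated vertices to each part. Then t = (m−1)λ/m + δ. Every independent transversal contains an isolated vertex, so N ≤ mδt^{m−1}. Taking δ = 0 shows that the hypothesis of Theorem 1.2 cannot be relaxed. For fixed m ≥ 2 the example also shows that (3) has the correct order of magnitude for all δ.

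2. If G has maximum degree Δ, then λ_n(G) ≤ 2Δ. Haxell [H] proved that N ≥ 1 when t ≥ 2Δ, and Buys, Kang and Ozeki [BKO] conjectured that N ≥ 2Δ^m when t = 2Δ. The following bounds are known.
   - N ≥ (t/2)^m for t ≥ 4Δ (Wanless and Wood [WW]).
   - N ≥ (2Δ)^{(1−1/(2Δ−1))m/2} for t ≥ 2Δ (Cames van Batenburg, Haxell, Kang and Wdowinski [CHKW]).
   - N ≥ c(m)Δ^m for t ≥ 2Δ, when Δ is large compared with m (Tang and Zhao [TZ]).

   Theorem 1.2 gives N ≥ (εΔ/e)^m for t ≥ (2+ε)Δ, and N ≥ (2Δ/m)^m for t = 2Δ. Both hold for all m and Δ. The theorem also applies to parts smaller than 2Δ, as long as they exceed λ_n(G).

3. We have not obtained a bound (cλ)^m, with c an absolute constant, at the threshold t = λ. In particular, we do not prove the conjecture of [BKO].

Following [ABM], a *vector representation* P of G assigns a vector P(v) to each vertex, so that all inner products are nonnegative and P(u)·P(v) ≥ 1 for uv ∈ E. Call a function α: V → ℝ_{≥0} *admissible* for P if

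$$\sum_{v\in V}\alpha(v)\,P(u)\cdot P(v)\le 1\qquad\text{for all }u\in V.$$

We write α(U) = Σ_{v∈U} α(v). The *vector domination number* Γ(G) is the supremum of α(V) over all P and all admissible α. This is the linear programming dual of the definition in [ABM], where Γ(G) is shown to bound the homological connectivity of the independence complex.

**Theorem 1.3.** *Let α be admissible for some vector representation of G, and suppose that α(V_i) > 1 − 1/m for all i. Then*

$$\sum_T\prod_{v\in T}\alpha(v)\ \ge\ \frac{m!}{m^m}\prod_{i=1}^m\Big(\alpha(V_i)-1+\frac1m\Big),$$

*where T runs over the independent transversals.*

For a vector **a** of positive integers, the *blow-up* G_**a** replaces each vertex v by an independent set of a(v) copies. Two copies are adjacent when their originals are. The *strong fractional domination number* γ*_s(G) is the minimum of Σf(v) over all f ≥ 0 that satisfy Σ_{u∈N(v)}(f(u)+f(v)) ≥ 1 for every v. Here N(v) is the set of neighbors of v. Put σ(G) = sup_**a** γ*_s(G_**a**).

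It is observed in [ABM, Section 4] that Γ(G) ≥ σ(G), and it is left open there whether the inequality can be strict. (See [Z] for further work on Γ.) We determine the largest possible ratio.

**Theorem 1.4.** *Every graph without isolated vertices satisfies Γ(G) ≤ 2σ(G). For each m ≥ 2 there is a graph with Γ(G) > m − 1 and σ(G) ≤ m/2 + 4.*

Our last result concerns hypergraphs. Let 𝓕₁,…,𝓕_m be hypergraphs with nonempty edges, and let 𝓕 be their union, counted with multiplicity. A *system of disjoint representatives* (SDR) is a choice of pairwise disjoint edges F_i ∈ 𝓕_i. Its existence under a fractional width condition is [ABM, Theorem 1.5].

**Theorem 1.5.** *Let α: 𝓕 → ℝ_{≥0} satisfy Σ_{F'∈𝓕} α(F')|F ∩ F'| ≤ 1 for all F ∈ 𝓕, and α(𝓕_i) > 1 − 1/m for all i. Then*

$$\sum_{(F_1,\dots,F_m)\ \mathrm{an\ SDR}}\ \prod_{i=1}^m\alpha(F_i)\ \ge\ \frac{m!}{m^m}\prod_{i=1}^m\Big(\alpha(\mathcal F_i)-1+\frac1m\Big).$$

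*In particular, suppose that all edges have at most k points, that each point lies in at most D edges of 𝓕, and that |𝓕_i| ≥ (k+ε)D for all i, where ε > 0. Then there are at least (εD/e)^m SDRs.*

Section 2 fixes notation and states the facts we use from [ABM]. Theorem 1.1 is proved in Section 3. As in the usual proofs of the topological Hall theorem [AH, M], we map a simplex into Z one face at a time. Keeping track of the size of successive fillings is an idea familiar from Gromov's work [G]. The new step is an estimate for all faces of a given dimension at once, which reduces a loss of m! to a loss of at most e^m. Section 4 contains the proofs of Theorems 1.2, 1.3 and 1.4, and Section 5 the proof of Theorem 1.5.

## 2 Topological Preliminaries

Let X be a finite complex. For k ≥ −1 let C_k(X) be the space of real k-chains, with the oriented simplices as an orthonormal basis. The space C_{−1}(X) = ℝ is spanned by the empty simplex, and C_{−2}(X) = 0. Let ∂ be the boundary operator and ∂* its adjoint. The *reduced Laplacian* is

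$$\Delta_k=\partial^*\partial+\partial\partial^*:C_k(X)\to C_k(X),$$

and μ_k(X) is its smallest eigenvalue. We set μ_k(X) = ∞ if C_k(X) = 0. Note that μ_{−1}(X) is the number of vertices of X. A chain of a subcomplex is regarded as a chain of the whole complex. This preserves its norm and its boundary.

**Claim 2.1.** *Suppose μ_k(X) ≥ μ > 0, and let z ∈ C_k(X) satisfy ∂z = 0. Then there is s ∈ C_{k+1}(X) with ∂s = z and μ‖s‖² ≤ ‖z‖².*

**Proof:** If C_k(X) = 0, take s = 0. Otherwise Δ_k is invertible and maps ker ∂ into itself, hence onto itself. So y = Δ_k^{-1}z is a cycle. The chain s = ∂*y satisfies ∂s = Δ_k y = z, and ‖s‖² = (z,y) ≤ ‖z‖²/μ. □

The *flag complex* X(H) of a graph H consists of the cliques of H. The *independence complex* I(G) is the flag complex of the complement of G. Iterating [ABM, Theorem 1.1] gives

$$\mu_k(X(H))\ge(k+1)\lambda_2(H)-kn$$

for all k ≥ 0 and every graph H on n ≥ 2 vertices. If H is the complement of G, then λ₂(H) = n − λ_n(G). We may therefore state this inequality as follows, the case k = −1 being trivial.

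**Proposition 2.2** ([ABM]). *If G has n vertices and k ≥ −1, then*

$$\mu_k(\mathrm I(G))\ge n-(k+1)\lambda_n(G).$$

We also need the link between eigenvalues and vector representations.

**Proposition 2.3** ([ABM, Claim 4.2]). *For any vector representation P of G,*

$$\lambda_n(G)\le\max_{u\in V}\ P(u)\cdot\sum_{v\in V}P(v).$$

## 3 Eigenvalues and Colorful Simplices

Throughout this section we assume (1). For i ∈ I ⊂ [m] let ε(i,I) = (−1)^{j−1}, where i is the j-th smallest element of I. Let [I] be the face I of the simplex on [m], oriented increasingly. Thus

$$\partial[I]=\sum_{i\in I}\varepsilon(i,I)\,[I-i].$$

We define chains s_I ∈ C_{|I|−1}(Z[W_I]) by induction on |I|. Let s_∅ be the empty simplex. For I ≠ ∅ put

$$z_I=\sum_{i\in I}\varepsilon(i,I)\,s_{I-i}\ \in\ C_{|I|-2}(Z[W_I]),$$

and choose s_I so that

$$\partial s_I=z_I,\qquad c_{|I|}\Big(\sum_{i\in I}g_i\Big)\|s_I\|^2\le\|z_I\|^2.\tag{4}$$

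By (1) and Claim 2.1, such a choice exists provided ∂z_I = 0. This is clear for |I| = 1. For |I| ≥ 2 we have ∂z_I = Σ_i ε(i,I)z_{I−i}, in which each s_{I−i−j} occurs twice with opposite signs.

Let f be the number of colorful simplices of Z.

**Claim 3.1.** *f·‖s_{[m]}‖² ≥ 1.*

**Proof:** The map that sends each vertex of W_i to i induces a chain map π from Z to the simplex on [m]. We show by induction that π(s_I) = [I].

This holds for I = ∅. For I ≠ ∅, the chain π(s_I) is a top dimensional chain of the simplex on I, so it equals x[I] for some real x. Then

$$x\,\partial[I]=\pi(z_I)=\sum_{i\in I}\varepsilon(i,I)[I-i]=\partial[I],$$

and hence x = 1.

An (m−1)-simplex of Z is sent to ±[[m]] if it is colorful, and to 0 otherwise. So a signed sum of f coefficients of s_{[m]} equals 1. The claim follows from the Cauchy–Schwarz inequality. □

It remains to bound ‖s_{[m]}‖ from above. Estimating each ‖z_I‖ by the triangle inequality is too wasteful, so we treat all sets of a given size together. For β ∈ ℝ^m_{>0} write β^I = ∏_{i∈I}β_i, and define

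$$F_k(\beta)=\sum_{|I|=k}\beta^I\,\|s_I\|^2 .$$

The chains s_I do not depend on β, so F_k is a homogeneous polynomial of degree k. Also F₀ = 1.

**Claim 3.2.** *For 1 ≤ k ≤ m,*

$$\sum_{|I|=k}\beta^I\|z_I\|^2\ \le\ \Big(\sum_{i=1}^m\beta_i\Big)F_{k-1}(\beta).$$

**Proof:** Let e₁,…,e_m be an orthonormal basis of ℝ^m, and let (e_J) be the associated orthonormal basis of the exterior algebra. Then e_i ∧ e_{I−i} = ε(i,I)e_I for i ∈ I. Fix an oriented (k−2)-simplex τ of Z, and write s(τ) for its coefficient in a chain s. Put

$$b=\sum_{i=1}^m\sqrt{\beta_i}\,e_i,\qquad x=\sum_{|J|=k-1}\sqrt{\beta^J}\,s_J(\tau)\,e_J .$$

By the definition of z_I,

$$b\wedge x=\sum_{|I|=k}\sqrt{\beta^I}\,z_I(\tau)\,e_I .$$

Choosing an orthonormal basis that begins with b/‖b‖ shows that ‖b ∧ x‖ ≤ ‖b‖‖x‖. Therefore

$$\sum_{|I|=k}\beta^I z_I(\tau)^2\le\Big(\sum_{i=1}^m\beta_i\Big)\sum_{|J|=k-1}\beta^J s_J(\tau)^2 .$$

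Summing over τ proves the claim. □

Combining (4) with Claim 3.2, we obtain the key differential inequality

$$c_k\sum_{i=1}^m g_i\beta_i\frac{\partial F_k}{\partial\beta_i}(\beta)\ =\ c_k\sum_{|I|=k}\Big(\sum_{i\in I}g_i\Big)\beta^I\|s_I\|^2\ \le\ \Big(\sum_{i=1}^m\beta_i\Big)F_{k-1}(\beta).\tag{5}$$

**Claim 3.3.** *Let h(β) = Σ_i β_i/g_i. For 0 ≤ k ≤ m and all β ∈ ℝ^m_{>0},*

$$F_k(\beta)\le\frac{h(\beta)^k}{k!\,c_1\cdots c_k}.$$

**Proof:** The case k = 0 is trivial. Let k ≥ 1, and assume the claim for k − 1. Consider the curve β_i(u) = β_i e^{g_i u}, for −∞ < u ≤ 0. Along this curve

$$\frac{d}{du}F_k(\beta(u))=\sum_i g_i\beta_i(u)\frac{\partial F_k}{\partial\beta_i}(\beta(u)),\qquad \frac{d}{du}h(\beta(u))=\sum_i\beta_i(u).$$

By (5) and the induction hypothesis,

$$\frac{d}{du}F_k(\beta(u))\ \le\ \frac{h(\beta(u))^{k-1}}{(k-1)!\,c_1\cdots c_k}\cdot\frac{d}{du}h(\beta(u))\ =\ \frac{d}{du}\,\frac{h(\beta(u))^k}{k!\,c_1\cdots c_k}.$$

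Both F_k(β(u)) and h(β(u)) tend to 0 as u → −∞. Integrating from −∞ to 0 gives the claim. □

**Proof of Theorem 1.1:** Apply Claim 3.3 with k = m and β_i = g_i, so that h(β) = m. We get

$$g_1\cdots g_m\,\|s_{[m]}\|^2\le\frac{m^m}{m!\,c_1\cdots c_m}.$$

The theorem now follows from Claim 3.1. □

## 4 Vector Domination and Independent Transversals

**Proof of Theorem 1.2:** The independent transversals are the colorful simplices of I(G). The subcomplex of I(G) induced on V_I = ⋃_{i∈I}V_i is I(G[V_I]).

Extend a vector x on V_I by zero. Then x^T L_{G[V_I]} x ≤ x^T L_G x, so the largest Laplacian eigenvalue of G[V_I] is at most λ. Proposition 2.2 gives

$$\mu_{|I|-2}(\mathrm I(G[V_I]))\ \ge\ \sum_{i\in I}|V_i|-(|I|-1)\lambda.\tag{6}$$

Since |I| − 1 ≤ |I|(m−1)/m, condition (1) holds with c_k = 1 and g_i = |V_i| − (m−1)λ/m > 0. Theorem 1.1 then yields (2).

If all parts have size t, then (6) shows that (1) also holds with g_i = 1 and c_k = (kt − (k−1)λ)/k > 0. This yields (3). □

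The next proof uses the blow-up argument of [ABM, Section 4].

**Proof of Theorem 1.3:** Let α be admissible for P. By adding a small positive vector, scaling down slightly and rounding down, we see that α is a limit of positive rational admissible functions. The hypothesis on α(V_i) is an open condition, and both sides of the desired inequality are continuous in α. So we may assume that α = **a**/q, where q and all a(v) are positive integers.

Give each copy of v the vector P(v). This is a vector representation of G_**a**. By Proposition 2.3, the largest Laplacian eigenvalue of G_**a** is at most

$$\max_u\ P(u)\cdot\sum_v a(v)P(v)\le q.$$

The copies of the vertices of V_i form a part of size qα(V_i). The number of independent transversals of this partition of G_**a** is

$$\sum_T\prod_{v\in T}a(v)=q^m\sum_T\prod_{v\in T}\alpha(v).$$

Apply (2) with λ = q and divide by q^m. □

For Theorem 1.4 we use the following description of σ.

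**Claim 4.1.** *If G has no isolated vertices, then γ\*_s(G_**a**) is the maximum of α(V) over all α ≥ 0 such that*

$$\sum_{u\in N(v)}\Big(\alpha(u)+\alpha(v)\frac{a(u)}{a(v)}\Big)\le1\qquad\text{for all }v\in V.\tag{7}$$

**Proof:** The linear program that defines γ*_s has a symmetric constraint matrix. By duality, γ*_s(G_**a**) is the maximum of Σy(x) over all y ≥ 0 on the vertices of G_**a** with Σ_{x'∈N(x)}(y(x')+y(x)) ≤ 1 for every x. By averaging, we may assume that y takes a common value α(v)/a(v) on the copies of each v. The constraints then become (7). □

**Proof of Theorem 1.4:** Let α = **a**/q be a positive rational admissible function. Then α(N(v)) ≤ 1 for all v. For the function α/2, the left side of (7) equals α(N(v)). Hence σ(G) ≥ α(V)/2. Taking the supremum over α gives Γ(G) ≤ 2σ(G).

For the construction, let K₁,…,K_m be disjoint cliques of order m, with union U. Add a further clique A whose vertices are the m-element subsets S of U, and join each S to its m elements. Call the resulting graph G.

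We first bound Γ(G). Take orthonormal vectors e₀, e₁,…,e_m and e'_u (u ∈ U), and define

$$P(u)=e_j+e'_u\quad(u\in K_j),\qquad P(S)=e_0+\sum_{u\in S}e'_u\quad(S\in A).$$

This is a vector representation of G. Let α equal 1/(m+1) on U and 0 on A. The sum Σ_v α(v)P(x)·P(v) equals 1 for x ∈ U and m/(m+1) for x ∈ A. So α is admissible, and

$$\Gamma(G)\ge\frac{m^2}{m+1}>m-1.$$

We now bound σ(G). Let α ≥ 0 satisfy (7) for some **a**. In particular, α(N(v)) ≤ 1 for all v. The clique A is covered by the neighborhoods of any two of its vertices, so α(A) ≤ 2.

Let S₀ consist of m vertices of U with the largest values of α. The set S₀ lies in the neighborhood of a vertex of A, so α(S₀) ≤ 1. It follows that α(u) ≤ 1/m for all u ∈ U∖S₀.

Fix j, and put K = K_j∖S₀ and x = α(K). Multiply (7) by α(v), sum over v ∈ K, and keep only the terms with u ∈ K. By the inequality of the arithmetic and geometric means,

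$$x\ \ge\sum_{\{u,v\}\subset K}\Big(2\alpha(u)\alpha(v)+\alpha(v)^2\frac{a(u)}{a(v)}+\alpha(u)^2\frac{a(v)}{a(u)}\Big)\ \ge\ 4\sum_{\{u,v\}\subset K}\alpha(u)\alpha(v).$$

The right side equals 2(x² − Σ_{u∈K}α(u)²), which is at least 2x(x − 1/m). Hence x ≤ 1/2 + 1/m. Altogether,

$$\alpha(V)\le 2+1+m\Big(\frac12+\frac1m\Big)=\frac m2+4 .$$

By Claim 4.1, σ(G) ≤ m/2 + 4. □

## 5 Counting Systems of Disjoint Representatives

Let G_𝓕 be the graph whose vertices are the edges of 𝓕, two of them being adjacent when they intersect. Its vertex set is partitioned into 𝓕₁,…,𝓕_m, and the independent transversals of this partition are exactly the SDRs.

**Proof of Theorem 1.5:** Let P(F) be the incidence vector of F. Then P(F)·P(F') = |F ∩ F'|, so P is a vector representation of G_𝓕. The first hypothesis on α says that α is admissible for P. The first assertion is therefore a case of Theorem 1.3.

For the second assertion take α = 1/(kD) on all of 𝓕. For each F ∈ 𝓕, the sum Σ_{F'}|F ∩ F'| is the sum of the degrees of the points of F, which is at most kD. So α is admissible. Moreover α(𝓕_i) − 1 ≥ ε/k for all i. The number of SDRs is thus at least

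$$(kD)^m\cdot\frac{m!}{m^m}\cdot\Big(\frac{\varepsilon}{k}\Big)^m\ \ge\ \Big(\frac{\varepsilon D}{e}\Big)^m .\qquad\square$$

## References

[ABM] R. Aharoni, E. Berger and R. Meshulam, Eigenvalues and homology of flag complexes and vector representations of graphs, *Geom. Funct. Anal.* 15 (2005); arXiv:math/0312482.

[AH] R. Aharoni and P. Haxell, Hall's theorem for hypergraphs, *J. Graph Theory* 35 (2000).

[BKO] P. Buys, R. J. Kang and K. Ozeki, Reconfiguration of independent transversals, *Random Structures Algorithms* (2025).

[CHKW] W. Cames van Batenburg, P. Haxell, R. J. Kang and R. Wdowinski, Supersaturation and reconfiguration diameter of independent transversals, arXiv:2611.21966.

[G] M. Gromov, Singularities, expanders and topology of maps. Part 2, *Geom. Funct. Anal.* 20 (2010).

[GS] A. Gundert and M. Szedlák, Higher dimensional discrete Cheeger inequalities, *J. Comput. Geom.* 6 (2015).

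[H] P. Haxell, A note on vertex list colouring, *Combin. Probab. Comput.* 10 (2001).

[M] R. Meshulam, The clique complex and hypergraph matching, *Combinatorica* 21 (2001).

[P] O. Parzanchevski, Mixing in high-dimensional expanders, *Combin. Probab. Comput.* 26 (2017).

[PRT] O. Parzanchevski, R. Rosenthal and R. J. Tessler, Isoperimetric inequalities in simplicial complexes, *Combinatorica* 36 (2016).

[TZ] Y. Tang and Y. Zhao, Number of independent transversals in multipartite graphs (2025), as quoted in [CHKW].

[WW] I. M. Wanless and D. R. Wood, A general framework for hypergraph coloring, *SIAM J. Discrete Math.* 36 (2022).

[Z] N. Zewi, Vector representation of graph domination, *J. Graph Theory* 70 (2012).
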